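\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\lne}{|\ln\varepsilon|}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Uniqueness and stability of helical vortices]{Uniqueness and sharp stability of concentrated helical vortices for 3D incompressible Euler equations}
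\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wan obtained traveling-rotating helical vortex patches in an infinite pipe as maximizers of an energy, and showed that the set of all maximizers is stable. We prove that for small cross-section this set is a single rotation orbit. This holds for every bounded, nonnegative, compactly supported vorticity profile, and the maximizer is the only concentrated rotating solution in its class. We prove an energy inequality with optimal exponent and optimal dependence on the core size, which gives orbital stability of each vortex in $L^p$, $1<p<\infty$. Smallness cannot be dropped: uniqueness fails for certain thick patches. We also track a general concentrated helical vortex for all time.
\end{abstract}
\maketitle

\section{Introduction and main results}

An ideal fluid in the pipe $D=\Omega\times\R$, $\Omega=B_{R^*}(0)\subset\R^2$, obeys
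\begin{equation}\label{euler}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0\ \text{ in }D,\qquad \mathbf v\cdot\mathbf n=0\ \text{ on }\partial D .
\end{equation}
We study solutions whose vorticity lies in a thin tube around a helix.

\subsection{Binormal curvature flow}
A vortex tube of thickness $\e$ and circulation $d$ is expected to follow the binormal flow $\partial_\tau\gamma=\frac d{4\pi}\gamma'\times\gamma''$ in the time $\tau=\lne t$. This vortex filament conjecture is open for general curves; see \cite{JS} for a conditional result. A left-handed helix of radius $r_*$ and pitch $2\pi k$ moves rigidly under this flow, and its trace on $\{x_3=0\}$ turns clockwise with angular velocity
\[
\alpha=\frac{d}{4\pi k\sqrt{k^2+r_*^2}} .
\]
D\'avila, del Pino, Musso and Wei \cite{DDMW} constructed Euler flows in $\R^3$ concentrating on this helix. Compactly supported cores were obtained in pipes by Cao and Wan \cite{CW2,CW}, and later in $\R^3$ in \cite{AM,AMY}. Existence for other profiles and prescribed rearrangement classes is reviewed in \cite[Section 1]{DLM}.

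\subsection{2D vorticity equation}
Consider flows that are invariant under the screw motions generated by $(x_2,-x_1,k)$ and orthogonal to this field. By \cite{ET} they are determined by the third vorticity component $\omega$ on $\{x_3=0\}$, and \eqref{euler} becomes
\begin{equation}\label{vort}
\partial_t\omega+\nabla^\perp\cG\omega\cdot\nabla\omega=0\quad\text{in }\Omega .
\end{equation}
Here $(b_1,b_2)^\perp=(b_2,-b_1)$, and $\cG$ is the Dirichlet inverse of
\[
\mathcal L=-\dv(K_H\nabla\,\cdot\,),\qquad K_H(x)=\mathrm{Id}-\frac{x\otimes x}{k^2+|x|^2}.
\]
Bounded data have unique global solutions, transported by a measure-preserving flow \cite{ET}, \cite[Section 2.1]{DLM}. They conserve
\[
\cE(\omega)=\frac12\int_\Omega\omega\,\cG\omega,\qquad \cI(\omega)=\frac12\int_\Omega|x|^2\omega ,
\]
see \cite{Ben} and \cite[Section 6]{CW}. Fix $k,d>0$ and $r_*\in(0,R^*)$, and put
\[
\lambda=\alpha\lne,\qquad \cE_\e=\cE-\lambda\cI,\qquad \Psi_\omega=\cG\omega-\tfrac\lambda2|x|^2,\qquad a(x)=\frac{\sqrt{k^2+|x|^2}}k .
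\]
Let $\bar R_\theta$ be the clockwise rotation by $\theta$. If $\omega$ is a function of $\Psi_\omega$, then $\omega(\bar R_{-\lambda t}x)$ solves \eqref{vort} and represents a traveling-rotating helical vortex.

The closest earlier work is \cite{CW}. There $\cE_\e$ is maximized over
\[
\mathcal M_\e=\Big\{0\le\omega\le\e^{-2},\ \int_\Omega\omega=d\Big\},\qquad 0<\e<\min\{1,\sqrt{|\Omega|/d}\}.
\]
The maximizers are patches, their diameter is of order $\e$, and they concentrate on $|x|=r_*$. The \emph{set} of maximizers is shown to be stable in $L^p$ for $p\ge2$. The structure of this set is not determined, and stability of the individual solutions is left open.

\subsection{Main results}
A \emph{profile} is a bounded, compactly supported, radially nonincreasing function $\rho\ge0$ on $\R^2$ with $\int\rho=d$. No continuity is assumed. We write $M=\|\rho\|_\infty$ and $\{\rho>t\}=B_{r_t}$ for $0\le t<M$. Let $\cR_\e$ be the set of rearrangements in $\Omega$ of $\e^{-2}\rho(\cdot/\e)$. When $\rho$ is the indicator of a disc, the maximizers over $\cR_\e$ and over $\mathcal M_\e$ coincide (Lemma \ref{exist}).

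\begin{definition}
A function $\omega\in\cR_\e$ is a \emph{rotating vortex} if $\omega=f(\Psi_\omega)$ a.e.\ for a nondecreasing $f$. It is \emph{$L$-concentrated} if $\supp\omega\subset\overline{B_{L\e}(X)}$ for some $X$ with $1/L\le|X|\le R^*-1/L$.
\end{definition}

\begin{theorem}[Uniqueness]\label{T1}
Let $\rho$ be any profile. For small $\e$, $\cE_\e$ has a maximizer $\omega_\e$ over $\cR_\e$, and it is unique up to rotation. Moreover:
\begin{enumerate}
\item $\omega_\e$ is an $L_1$-concentrated rotating vortex, with $L_1$ independent of $\e$.
\item For every $L$ and $\e<\e_0(L)$, every $L$-concentrated rotating vortex is a rotation of $\omega_\e$.
\item After a rotation, there is $P_\e=(p_\e,0)$ with $|p_\e-r_*|\le C/\lne$ and
\[
\e^2\omega_\e(P_\e+\e y)\to\rho(a_*^{1/2}y_1,a_*^{-1/2}y_2)\quad\text{in }L^1,\qquad a_*=a(r_*,0).
\]
\end{enumerate}
\end{theorem}

To measure the distance from $\omega_\e$, we use the polar angle and $s=|x|^2/2$ as coordinates. Let $\mathcal T_{h,\theta}$ translate a function by $h$ in $s$ and by $\theta$ in the angle. This preserves area, and $\mathcal T_{0,\theta}$ is a rotation. With $h_0=\frac14\min\{r_*^2,(R^*)^2-r_*^2\}$, set
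\[
\dist_\e(w)^2=\min_{|h|\le h_0,\ \theta}\Big(\|w-\mathcal T_{h,\theta}\omega_\e\|_1^2+\lne h^2\Big).
\]

\begin{theorem}[Sharp energy inequality]\label{T2}
There is $c>0$ such that, for all small $\e$ and all $w\in\cR_\e$,
\begin{align}
\cE_\e(\omega_\e)-\cE_\e(w)&\ge c\,\dist_\e(w)^2,\label{main1}\\
\cE_\e(\omega_\e)-\cE_\e(w)&\ge c\,\e^2\lne\,\min_\theta\|w-\mathcal T_{0,\theta}\omega_\e\|_1^2 .\label{main2}
\end{align}
In \eqref{main2}, neither the exponent $2$ nor the factor $\e^2\lne$ can be improved.
\end{theorem}

\begin{theorem}[Orbital stability]\label{T3}
Let $1<p<\infty$ and let $\e$ be small. Let $\omega(t)$ solve \eqref{vort} with $\omega_0\in L^\infty(\Omega)$ of any sign and size, and put $\delta_q=\|\omega_0-\omega_\e\|_q$. Then
\[
\sup_t\dist_\e(\omega(t))^2\le C_p\big(\lne\delta_1+\delta_p^2\big),
\]
with $C_p$ independent of $\e$. If $\delta_p\le1$, then
\[
\sup_t\min_\theta\|\omega(t)-\mathcal T_{0,\theta}\omega_\e\|_p\le C_{p,\e}\,\delta_p^{1/(2p)} .
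\]
For $p\ge2$ the same holds for the weak solutions with $\omega_0\in L^p$ considered in \cite{CW}.
\end{theorem}

The minimum over $\theta$ is needed, since $(1+\delta)\omega_\e$ rotates with angular velocity $(1+\delta)\lambda$. As in \cite{CW}, all perturbations are helical and without swirl.

Maximizers exist in the whole range $\e<\min\{1,\sqrt{|\Omega|/d}\}$, so one may hope for uniqueness there too. This is false.

\begin{theorem}[Non-uniqueness]\label{T4}
Let $k=1$, let $R^*$ be sufficiently large, and let $r_*\in(0,R^*)$. There are $d>0$ and $\e\in(0,\min\{1,\sqrt{|\Omega|/d}\})$ for which $\cE_\e$ has two maximizers over $\mathcal M_\e$ that are not rotations of each other.
\end{theorem}

Our last result needs no closeness to a rotating vortex.

\begin{theorem}[Dynamics for all time]\label{T5}
For $N\ge1$ there are $\e_1,C>0$ with the following property. Let $\e<\e_1$, $0\le\omega_0\le N\e^{-2}$, $\int\omega_0=d$ and $\supp\omega_0\subset B_{N\e}(x_0)$, where $\big||x_0|-r_*\big|\le N/\lne$. Then there is a Lipschitz function $\theta(t)$ with $\theta(0)=0$ and
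\[
\big|\theta'(t)-\alpha\lne\big|\le C,\qquad \int_\Omega|x-\bar R_{\theta(t)}x_0|\,\omega(x,t)\,dx\le\frac C{\lne}\qquad\text{for all times}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{T5} gives the binormal law for $\tau=o(\lne)$, and the angular velocity up to $O(1)$ for all time. The $O(1)$ error is optimal: $\omega_{2\e}$ is admissible and rotates with angular velocity $\alpha\lne-\alpha\ln2$. Donati, Lacave and Miot \cite{DLM} treat $\tau=O(1)$, allowing several helices and also confining the support radially. Guo and Zhao \cite{GZ} reach $t=O(1)$ in $\R^3$. Theorem \ref{T5} is the helical counterpart of the vortex ring theorem of Guo, Jeong and Zhao \cite{GJZ}.
\end{remark}

\begin{remark}
Uniqueness of concentrated vortices is known for planar patches \cite{CGPY} and for thin rings with particular nonlinearities \cite{CQYZZ,CLQZZ}. We know of no earlier uniqueness theorem for concentrated helices. Those works linearize an equation with a given nonlinearity. Here $f$ is unknown, depends on the solution and may jump, so we compare energies one level set at a time.

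The planar limit of \eqref{main1} is a quantitative Riesz inequality of the kind proved by Yan and Yao \cite{YY}. It cannot simply be perturbed, since any error term destroys uniqueness. We borrow the comparison of sets along rays from work on such inequalities, e.g.\ \cite{FL}. Lemma \ref{hardy} is the Hardy inequality behind Arnold's stability method, see \cite{GS}. Concentration by energy goes back to Turkington \cite{T}, and the passage from energy to stability to Burton \cite{B2}.
\end{remark}

Section 2 expands the Green's function, and Section 3 localizes almost maximizers. Section 4 describes concentrated vortices as $\e\to0$. Theorems \ref{T1} and \ref{T2} are proved in Section 5, Theorems \ref{T3} and \ref{T5} in Section 6, and Theorem \ref{T4} in Section 7. Constants $c,C$ do not depend on $\e$.

\section{Expansion of Green's function}

In the coordinates $(s,\theta)$ we have $dx=ds\,d\theta$ and, with $r=|x|$,
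\begin{equation}\label{form}
K_H\nabla u\cdot\nabla u=r^2a^{-2}u_s^2+r^{-2}u_\theta^2,\qquad \mathcal Ls=-2a^{-4}.
\end{equation}
Let $G$ be the kernel of $\cG$ and $\Gamma(x)=-\frac1{2\pi}\ln|x|$. We use the isothermal coordinate of \cite{DLM}, the smooth diffeomorphism
\[
T(x)=x\exp\int_0^{|x|}\frac{a(t,0)-1}t\,dt .
\]
Related expansions appear in \cite{CW,CW3,DLM}. We need a remainder that is jointly $C^2$, which Hadamard's classical parametrix provides.

\begin{proposition}\label{green}
There are $A\in C^\infty(\R^2\times\R^2)$ and $S\in C^2(\Omega\times\Omega)$ such that
\[
G(x,y)=-A(x,y)\ln|T(x)-T(y)|+S(x,y),\qquad A(x,x)=\frac{a(x)}{2\pi}.
\]
Moreover
\begin{equation}\label{Gbound}
G(x,y)\le a(x)\Gamma(x-y)+C\qquad(x,y\in\Omega).
\end{equation}
If $x$ stays in a compact subset of $\Omega$, then also $G(x,y)\ge a(x)\Gamma(x-y)-C$ for all $y\in\Omega$.
\end{proposition}

\begin{proof}
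In the variable $z=T(x)$, the Dirichlet form of $\mathcal L$ is $\int a^{-1}|\nabla_zu|^2dz$. Hence $G(x,y)=\sqrt{a(x)a(y)}\,g(Tx,Ty)$, where $g$ is the Dirichlet Green's function on $T(\Omega)$ of $\mathcal P=-\Delta_z+a^{1/2}\Delta_z(a^{-1/2})$. Put $t=|z-w|$. For smooth $u$ and $j\ge1$, modulo functions smooth in $(z,w)$,
\[
\mathcal P(u\,t^{2j}\ln t)=(\mathcal Pu)\,t^{2j}\ln t-4j\big(ju+(z-w)\cdot\nabla_zu\big)t^{2j-2}\ln t .
\]
Define $u_0=1$ and
\[
u_j(z,w)=\frac1{4j}\int_0^1\tau^{j-1}(\mathcal Pu_{j-1})(w+\tau(z-w),w)\,d\tau,\qquad g_0=\Gamma(z-w)\sum_{j=0}^2u_jt^{2j}.
\]
Then $\mathcal Pg_0-\delta_w$ is a smooth function plus a smooth multiple of $t^4\ln t$, so it is $C^3$ in $(z,w)$. The boundary values of $g_0$ are smooth for interior $w$. By Schauder theory, $w\mapsto(g-g_0)(\cdot,w)$ is a $C^2$ map into $C^{2,1/2}$. This proves the expansion.

For \eqref{Gbound}, bound $G$ by the Green's function of a larger disc and expand the latter. The lower bound follows from the expansion when $y$ is near $x$, and from $G\ge0$ otherwise.
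\end{proof}

\section{Variational settings: existence and localization}

We often use the identity
\begin{equation}\label{quad}
\cE_\e(\omega+f)=\cE_\e(\omega)+\int f\Psi_\omega+\frac12\int f\cG f,
\end{equation}
whose last term is nonnegative.

\begin{lemma}\label{exist}
For any $\lambda>0$, the functional $\cE-\lambda\cI$ attains its maximum over the weak $L^2$ closure $\overline{\cR_\e}$. Every maximizer lies in $\cR_\e$ and is a nondecreasing function of $\Psi_\omega$.
\end{lemma}

\begin{proof}
The set $\overline{\cR_\e}$ is convex and weakly compact \cite{B1}; for patches it is $\mathcal M_\e$. The functional is weakly continuous, so a maximizer $\omega$ exists. By convexity of the set, $\omega$ also maximizes $v\mapsto\int v\Psi_\omega$ there. Since $\mathcal L\Psi_\omega=\omega+2\lambda a^{-4}>0$, the level sets of $\Psi_\omega$ are null. By the bathtub principle, this linear functional has only one maximizer, namely the element of $\cR_\e$ that is a nondecreasing function of $\Psi_\omega$.
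\end{proof}

Let $Y=\frac{d}{2\pi}a-\alpha|x|^2$. As a function of $s$ it satisfies $Y''\le-c$ on $\Omega$ and $Y'(r_*^2/2)=0$. Let $Y_*>0$ be its maximum. For $0\le\omega\le N\e^{-2}$ with $\int\omega=d$, set
\[
\Lambda(x)=\int\ln\Big(1+\frac{|x-y|}\e\Big)\omega(y)\,dy .
\]
We have $-\ln t=\lne-\ln(1+t/\e)+\ln(1+\e/t)$ and $\int\ln(1+\e/|x-y|)\omega(y)dy\le C$. So Proposition \ref{green} gives
\begin{equation}\label{pot}
\cG\omega(x)\le\frac{a(x)}{2\pi}\big(d\lne-\Lambda(x)\big)+C\qquad(x\in\Omega),
\end{equation}
and the reverse inequality, with $-C$, on compact subsets. In particular, the data of Theorem \ref{T5} satisfy
\begin{equation}\label{high}
\cE_\e(\omega)\ge\tfrac d2Y_*\lne-C .
\end{equation}
Testing with a translate of $\e^{-2}\rho(\cdot/\e)$, we see that the maximizers over $\cR_\e$ satisfy \eqref{high} too.

\begin{lemma}\label{conc}
If such an $\omega$ satisfies \eqref{high}, then $\int\Lambda\omega\le C$, and there is $X\in\Omega$ with
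\[
\lne(|X|-r_*)^2+\Lambda(X)\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{pot} and $a\ge1$, we have $\cE_\e(\omega)\le\frac12\int(\lne Y-\frac1{2\pi}\Lambda)\omega+C$. Hence $\int\big(\lne(Y_*-Y)+\Lambda\big)\omega\le C$. Choose $X$ where the bracket is at most its mean, and use $Y_*-Y\ge c(|x|-r_*)^2$.
\end{proof}

Write $\mathcal D(w)=\max_{\cR_\e}\cE_\e-\cE_\e(w)$.

\begin{lemma}\label{local}
There is $L_1$ with the following property for small $\e$. If $w\in\cR_\e$ and $\mathcal D(w)\le1$, then there is $w'\in\cR_\e$, supported in $\overline{B_{L_1\e}(X)}$ with $\big||X|-r_*\big|\le C\lne^{-1/2}$, such that
\[
\mathcal D(w')+\tfrac12\|w-w'\|_1\le\mathcal D(w).
\]
In particular, maximizers have such a support.
\end{lemma}

\begin{proof}
Take $X$ from Lemma \ref{conc}, and put $t=|x-X|$. The triangle inequality gives $|\Lambda(x)-d\ln(1+t/\e)|\le\Lambda(X)\le C$. Let
\[
\mu=\lne\Big(\frac{d\,a(X)}{2\pi}-\frac\alpha2|X|^2\Big)\ge Y(X)\lne\ge c\lne .
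\]
By \eqref{pot} and its reverse, $\Psi_w\ge\mu-C_1$ for $t\le2r_0\e$, while
\[
\Psi_w\le\mu+Ct\lne-\frac d{2\pi}\ln(1+t/\e)+C\quad\text{in }\Omega .
\]
For $t\le c_0$, concavity gives $\ln(1+t/\e)\ge t\lne/(2c_0)$. So if $c_0$ is small, then $\Psi_w\le\mu-\frac d{4\pi}\ln(1+t/\e)+C$ for $t\le c_0$. For $t\ge c_0$, \eqref{pot} gives $\Psi_w\le C$. Hence there is $L_1>2r_0$ with $\Psi_w\le\mu-C_1-1$ for $t\ge L_1\e$.

Since $|\{w>0\}|=\pi r_0^2\e^2$, the part of $w$ outside $B_{L_1\e}(X)$ can be rearranged into $B_{2r_0\e}(X)\cap\{w=0\}$. Call the result $w'$. If $m$ is the mass moved, then $\|w-w'\|_1=2m$, and \eqref{quad} gives $\cE_\e(w')\ge\cE_\e(w)+m$.
\end{proof}

\section{Asymptotic behavior of concentrated vortices}

\subsection{The energy in a local chart}
Let $P=(p,0)$, with $p$ in a compact subset of $(0,R^*)$. Put $s_P=p^2/2$, $a_P=a(P)$ and $\beta=pa_P^{-1/2}$. Let $\Phi_h(y)$ be the point with coordinates
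\[
s=s_P+h+\e\beta y_1,\qquad\theta=\e y_2/\beta .
\]
The Jacobian of $\Phi_h$ is $\e^2$. By \eqref{form}, $\Phi_0$ turns the Dirichlet form of $\mathcal L$ into
\begin{equation}\label{B}
a_P^{-1}\int B\nabla u\cdot\nabla u\,dy,\qquad B=a_P\operatorname{diag}\Big(\frac{r^2}{a^2\beta^2},\frac{\beta^2}{r^2}\Big).
\end{equation}
The matrix $B$ is a smooth function of $\e y$, and $B=\mathrm{Id}$ at $y=0$.

For $\ell>r_0$, let $\cC_\ell$ be the set of rearrangements of $\rho$ that vanish outside $B_\ell$. For $\xi\in\cC_\ell$ put
\[
\xi^h=\e^{-2}\xi\circ\Phi_h^{-1},\qquad F(h,\xi)=\cE_\e(\xi^h),\qquad H(\xi)=\frac12\int\xi\,(\Gamma*\xi).
\]

\begin{lemma}\label{chart}
For small $|h|$ and $\e$ we have $F(h,\xi)=\frac d2\lne Y(s_P+h)+F_1(h,\xi)$, where, for $j=0,1,2$ and $\xi,\xi'\in\cC_\ell$,
\[
|\partial_h^jF_1(h,\xi)|\le C,\qquad|\partial_h^jF_1(h,\xi)-\partial_h^jF_1(h,\xi')|\le C\|\xi-\xi'\|_1 .
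\]
Also $F_1(0,\xi)-F_1(0,\xi')=a_P(H(\xi)-H(\xi'))+O(\e\lne)$.
\end{lemma}

\begin{proof}
Write $T\Phi_h(y)-T\Phi_h(y')=\e\,\mathsf M(y-y')$. The matrix $\mathsf M$ is an average of the derivative of $T$ along a segment in the $(s,\theta)$ plane. It is invertible and smooth in $(p,h,\e y,\e y')$. By Proposition \ref{green},
\[
G(\Phi_hy,\Phi_hy')=A\lne-A\ln|\mathsf M(y-y')|+S,
\]
with $A$ and $S$ evaluated at $(\Phi_hy,\Phi_hy')$. For bounded $y,y'$, the difference $A-a(\Phi_h0)/2\pi$ is $O(\e)$ together with its $h$-derivatives. Hence
\[
\Big|\partial_h^j\Big(G(\Phi_hy,\Phi_hy')-\frac{a(\Phi_h0)}{2\pi}\lne\Big)\Big|\le C\big(1+\big|\ln|y-y'|\big|\big),\qquad j\le2 .
\]
Since $\cI(\xi^h)=d(s_P+h)+\e\beta\int y_1\xi$, the first two estimates follow.

At $h=0$ and $y=y'=0$, the matrix $\mathsf M$ is conformal, because both charts make the Dirichlet form isotropic at $P$. Therefore
\begin{equation}\label{kernel}
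G(\Phi_0y,\Phi_0y')=a_P\Gamma(y-y')+c_{P,\e}+O\big(\e\lne+\e\big|\ln|y-y'|\big|\big)
\end{equation}
for a constant $c_{P,\e}$. This gives the last claim.
\end{proof}

\subsection{Limiting location and shape}
In the rest of this section, $\e=\e_n\to0$ and $\omega_n$ are $L$-concentrated rotating vortices. The level sets of $\Psi_n=\Psi_{\omega_n}$ are null, so each set $\{\omega_n>t\}$, $t\ge0$, is a.e.\ a superlevel set of $\Psi_n$. In particular, $\Psi_n$ attains its maximum at a point of $\supp\omega_n$. After a rotation this point is $P=P_n=(p_n,0)$, and we center the chart there. Write $\omega_n=\zeta_n^0$ with $\zeta_n\in\cC_\ell$, where $\ell$ is any sufficiently large constant, and set
\[
U_n=a_P^{-1}\big(\Psi_n(P)-\Psi_n\circ\Phi_0\big)\ge0 .
\]
Then $U_n(0)=0$, $\nabla U_n(0)=0$, $\zeta_n$ is a nonincreasing function of $U_n$, and
\begin{equation}\label{Ueq}
\dv(B\nabla U_n)=\zeta_n+2\e^2\lambda a^{-4}.
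\end{equation}
Let $U_0=(\Gamma*\rho)(0)-\Gamma*\rho$. Then $\nabla U_0=\kappa(|y|)y$, where $\kappa(r)=\frac1{2\pi r^2}\int_{B_r}\rho$ is continuous and positive, with $\kappa(0)=M/2$.

\begin{proposition}\label{limit}
We have $\partial_hF(0,\zeta_n)=0$ and $|p_n-r_*|\le C/\lne$. Moreover $\zeta_n\to\rho$ in $L^1$, and $U_n\to U_0$ in $C^1_{loc}$.
\end{proposition}

\begin{proof}
The $C^1$ function $h\mapsto\int\zeta_n^h\Psi_n$ is maximal at $h=0$. For fixed $n$, also $\|\zeta_n^h-\zeta_n^0\|_{H^{-1}}=O(h)$. So \eqref{quad} gives $\partial_hF(0,\zeta_n)=0$. By Lemma \ref{chart}, $|Y'(s_P)|\le C/\lne$, which locates $p_n$.

Along a subsequence, $\zeta_n\rightharpoonup\zeta$ weakly-$*$. Put $\psi=\Gamma*\zeta$. By \eqref{kernel}, $U_n\to U:=\psi(0)-\psi$ locally uniformly. By \eqref{Ueq}, $U_n$ is bounded in $W^{2,q}_{loc}$ for all $q<\infty$, so the convergence holds in $C^1_{loc}$.

Write $\{\zeta_n>t\}=\{U_n<\nu_{n,t}\}$. By Helly's theorem we may assume $\nu_{n,t}\to\nu_t$ for all $t\in(0,M)$. On $\{U=\nu_t\}$ we have $\zeta=\Delta U=0$ a.e., so $|\{\zeta_n>t\}\cap\{U=\nu_t\}|\to0$. Hence $\mathbf 1_{\{\zeta_n>t\}}\to\mathbf 1_{\{U<\nu_t\}}$ in $L^1$. Integrating in $t$, we find that $\zeta_n\to\zeta$ in $L^1$. Thus $\zeta$ is a rearrangement of $\rho$ and a nondecreasing function of $\psi$.

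We show that $\zeta$ is radial by moving planes, as in \cite{Fr}. Let $\Sigma_\tau=\{y_1>\tau\}$, and let $y^\tau$ be the reflection of $y$ in $\partial\Sigma_\tau$. Then
\[
w_\tau(y):=\psi(y^\tau)-\psi(y)=\int_{\Sigma_\tau}\big(\Gamma(y-z)-\Gamma(y-z^\tau)\big)\big(\zeta(z^\tau)-\zeta(z)\big)dz ,
\]
and the kernel is positive for $y\in\Sigma_\tau$. Let $\tau_0$ be the least number such that $\zeta(y^\tau)\ge\zeta(y)$ a.e.\ in $\Sigma_\tau$ for all $\tau\ge\tau_0$. It is finite.

Suppose $\zeta$ is not symmetric about $\partial\Sigma_{\tau_0}$. Then $w_{\tau_0}>0$ in $\Sigma_{\tau_0}$ and $\partial_1w_{\tau_0}>0$ on its boundary. Since $\psi\in C^1$, we get $w_\tau>0$ in $\Sigma_\tau\cap B_\ell$ for $\tau$ near $\tau_0$. So $\zeta(y^\tau)\ge\zeta(y)$ there, and this inequality is trivial outside $B_\ell$. This contradicts the choice of $\tau_0$.

The argument applies in every direction, so $\zeta$ is radially nonincreasing about some point $y_0$. Thus $\zeta=\rho(\cdot-y_0)$. Since $U\ge U(0)$, we have $y_0=0$.
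\end{proof}

\subsection{Shape of the small level sets}
Convergence in $C^1$ does not control the level sets near $0$, and $U_n$ need not be $C^2$. The next lemma supplies this control using only the monotonicity of $\rho$.

\begin{lemma}\label{grad}
For large $n$, $|\nabla U_n-\nabla U_0|\le\frac12|\nabla U_0|$ in $B_\ell$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and put $\eta=M-\rho(2\delta)$, which tends to $0$ with $\delta$. We may assume $0.9\,M|y|^2/4\le U_0\le M|y|^2/4$ in $B_{2\delta}$. By Proposition \ref{limit}, it suffices to treat $|y|\le\delta/2$.

Let $v=U_n-U_0$. By \eqref{Ueq}, $\Delta v=\zeta_n-\rho+e^0+e^1$, where $e^0=o(1)$ is a constant and
\[
|e^1(z)|\le C\e\big(|z||D^2U_n|+|\nabla U_n|+|z|\big).
\]
The $W^{2,8}$ bound gives $|\nabla U_n(z)|\le C|z|^{3/4}$. Hence $e^1/|z|\to0$ in $L^4(B_\delta)$. The function
\[
v+\Gamma*\big((\zeta_n-\rho+e^1)\mathbf 1_{B_\delta}\big)-e^0|y|^2/4
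\]
is harmonic in $B_\delta$ and tends to $0$ uniformly. We also have $\nabla v(0)=0$ and $|\nabla\Gamma(y-z)-\nabla\Gamma(-z)|=|y|/(2\pi|z||y-z|)$. Therefore
\begin{equation}\label{gradv}
|\nabla v(y)|\le|y|\Big(\int_{B_\delta}\frac{|\zeta_n-\rho|(z)}{|z||y-z|}dz+o(1)\Big),\qquad|y|\le\delta/2 .
\end{equation}

Let $b=b_n\ge0$ be the least number such that $|v|\le U_0/5$ for $b\le|y|\le2\ell$. Then $b\le\delta/2$ for large $n$. Since $\zeta_n$ is a rearrangement of $\rho$ and a nonincreasing function of $U_n$, comparing areas gives two implications:
\begin{itemize}
\item if $U_n>U_n(z)$ on $\{r\le|y|\le2\ell\}$, then $\zeta_n(z)\ge\rho(r)$;
\item if $U_n<U_n(z)$ on $\overline{B_r}$, then $\zeta_n(z)\le\rho(r)$.
\end{itemize}
The first, with $r=2\delta$, gives $|\zeta_n-\rho|\le\eta$ in $B_\delta$.

Now let $2b<|z|<\delta$. Then $0.18M|z|^2\le U_n(z)\le0.3M|z|^2$. We have $U_n\ge0.72M|z|^2$ on $\{2|z|\le|y|\le2\ell\}$. We have $U_n\le0.075M|z|^2$ on $\partial B_{|z|/2}$, and hence inside it, because $U_n$ is a subsolution by \eqref{Ueq}. So
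\[
|\zeta_n-\rho|(z)\le\rho(|z|/2)-\rho(2|z|),\qquad\text{and}\qquad\int_0^\delta\big(\rho(r/2)-\rho(2r)\big)\frac{dr}r\le\eta\ln4 .
\]
Split the integral in \eqref{gradv} at $|z|=2|y|$ and at $|z|=2\max\{|y|,b\}$. With an absolute constant $C$, we obtain
\begin{equation}\label{gradv2}
|\nabla v(y)|\le(C\eta+o(1))\,|y|\big(1+\ln^+(b/|y|)\big).
\end{equation}
Integrating along rays gives $|v(y)|\le(C'\eta+o(1))|y|^2$ for $b/2\le|y|\le\delta/2$. If $\delta$ is small and $n$ is large, this is at most $U_0/5$. By minimality $b=0$, and \eqref{gradv2} proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{A second-order bathtub principle}
In Lemmas \ref{layer} and \ref{hardy}, $(r,\theta)$ are polar coordinates in the $y$-plane and $s=r^2/2$. Given a radial $U_0$ with $\nabla U_0=\kappa(|y|)y$, define
\[
Q(\varphi)=\int_0^M\frac1{\kappa(r_t)}\int_0^{2\pi}\varphi_t(r_t,\theta)^2\,d\theta\,dt,\qquad\varphi_t=\varphi-\frac1{2\pi}\int_0^{2\pi}\varphi(r_t,\theta)d\theta .
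\]
If $\kappa\ge c>0$, the trace inequality on the discs $B_{r_t}$ gives $Q(\varphi)\le C\|\nabla\varphi\|_{L^2(B_\ell)}^2$.

\begin{lemma}\label{layer}
Let $U_n\to U_0$ in $C^1(\overline{B_\ell})$, where $U_0$ is any radial function as above, $U_n(0)=0$, and
\[
c_0|y|^2\le y\cdot\nabla U_n\le C_0|y|^2,\qquad c_0>0 .
\]
Let $\zeta_n,\xi_n\in\cC_\ell$, with $\zeta_n$ a nonincreasing function of $U_n$. Put $f_n=\xi_n-\zeta_n$ and $D_n=\int f_nU_n$. Then $D_n\ge0$, and:
\begin{enumerate}
\item $\|f_n\|_1\le C\sqrt{D_n}$, and $|\int f_n\varphi|\le C\sqrt{D_n}\,\|\nabla\varphi\|_{L^2(B_\ell)}$ for all $\varphi\in H^1(B_\ell)$.
\item If $0<D_n\to0$ and $\varphi_n\rightharpoonup\varphi$ in $H^1(B_\ell)$, then
\[
\limsup_nD_n^{-1/2}\int f_n\varphi_n\le\sqrt{2Q(\varphi)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $n$ where convenient. Write $\{\zeta>t\}=\{U<\nu_t\}$ and $f_t=\mathbf 1_{\{\xi>t\}}-\mathbf 1_{\{\zeta>t\}}$. Then $\int f_t=0$, and $f_t$ has the sign of $U-\nu_t$. Hence
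\[
f=\int_0^Mf_t\,dt,\qquad D=\int_0^MD_t\,dt,\qquad D_t=\int|f_t||U-\nu_t| .
\]
On each ray $\partial_sU\ge c_0$. So $m_t(\theta)=\int|f_t|\,ds$ satisfies $c_0m_t^2/4\le\int|f_t||U-\nu_t|\,ds$, and
\begin{equation}\label{ray}
\int_0^{2\pi}m_t^2\,d\theta\le CD_t .
\end{equation}
The first estimate in (1) follows by Cauchy--Schwarz in $\theta$ and $t$.

Since $U\simeq|y|^2$, we have $\nu_t\simeq r_t^2$. Thus $|U-\nu_t|\ge c(r_t^2+|y|^2)$ outside an annulus $Z=\{r_t/C_1<|y|<C_1r_t\}$. We claim that
\begin{equation}\label{alllayers}
\Big|\int f_t\varphi\Big|\le C\sqrt{D_t}\,\|\nabla\varphi\|_{L^2(B_\ell)}\qquad\text{uniformly in }t .
\end{equation}
Extend $\varphi$ to $\R^2$ by inversion, subtract its mean over $B_{r_t}$, and rescale so that $r_t=1$. The hypotheses and the claim are invariant under this scaling, with $U$ divided by $r_t^2$. By \eqref{ray} and the one-dimensional Sobolev inequality on rays,
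\begin{equation}\label{annulus}
\int_Z|f_t\varphi|\le C\sqrt{D_t}\Big(\int_0^{2\pi}\sup_{(r,\theta)\in Z}\varphi^2\,d\theta\Big)^{1/2}\le C\sqrt{D_t}\,\|\varphi\|_{L^2(Z)}^{1/2}\|\varphi\|_{H^1(Z)}^{1/2}.
\end{equation}
By Poincar\'e's inequality this is at most $C\sqrt{D_t}\|\nabla\varphi\|_2$. Outside $Z$ we use Cauchy--Schwarz twice, together with $\int|f_t|\le2\pi$:
\[
\int_{Z^c}|f_t\varphi|\le C\sqrt{D_t}\Big(\int\frac{|f_t|\varphi^2}{1+|y|^2}\Big)^{1/2}\le C\sqrt{D_t}\Big(\int\frac{\varphi^4}{(1+|y|^2)^2}\Big)^{1/4}\le C\sqrt{D_t}\,\|\nabla\varphi\|_2 .
\]
The last step is the Sobolev--Poincar\'e inequality on the sphere, in stereographic coordinates. This proves \eqref{alllayers}, and integration in $t$ completes (1).

For (2), fix $\delta>0$ and consider $r_t\ge\delta$. Apply \eqref{annulus} on $\{\delta/C_1<|y|<\ell\}$, and Cauchy--Schwarz on the inner disc. This gives
\[
\Big|\int f_t\varphi\Big|\le C_\delta\sqrt{D_t}\,\|\varphi\|_{L^2}^{1/2}\|\varphi\|_{H^1}^{1/2}.
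\]
The measure of $\{t:r_t<\delta\}$ tends to $0$ with $\delta$, and for these $t$ we use \eqref{alllayers}. By Rellich's theorem, $D_n^{-1/2}\int f_n(\varphi_n-\varphi)\to0$. By (1) and the continuity of $Q$, we may therefore assume $\varphi_n=\varphi\in C^1(\overline{B_\ell})$.

Let $\tau>0$ and $\sigma=\tau\sqrt{D_n}\to0$. Then
\[
\sigma\int f_t\varphi-D_t\le\int\big(\sigma\varphi_t\operatorname{sgn}(U_n-\nu_{n,t})-|U_n-\nu_{n,t}|\big)_+\,ds\,d\theta .
\]
On each ray, the integrand is supported within distance $C\sigma$ in $s$ of the point where $U_n=\nu_{n,t}$. The integral over the ray is at most $C\sigma^2$, uniformly in $t$ and $\theta$. For fixed $t$, that point tends to $r=r_t$, and near it $\partial_sU_n\to\kappa(r_t)$. So the integral over the ray equals
\[
\sigma^2\Big(\frac{\varphi_t(r_t,\theta)^2}{2\kappa(r_t)}+o(1)\Big).
\]
By dominated convergence, $\sigma\int f_n\varphi-D_n\le\sigma^2(Q(\varphi)/2+o(1))$. The upper limit in (2) is thus at most $1/\tau+\tau Q(\varphi)/2$. Optimizing in $\tau$ finishes the proof.
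\end{proof}

\begin{lemma}\label{hardy}
Let $\kappa(r)=\frac1{2\pi r^2}\int_{B_r}\rho$ and $\nabla\varphi\in L^2(\R^2)$. Then $Q(\varphi)\le\int_{\R^2}|\nabla\varphi|^2$. Equality holds only if $\varphi=c+\kappa(|y|)\,b\cdot y$ for some $c\in\R$ and $b\in\R^2$.
\end{lemma}

\begin{proof}
The function $w=r\kappa>0$ satisfies $(rw)'=r\rho$. Hence $-(rw')'+w/r=-r\rho'$ as measures on $(0,\infty)$. The measure $-\rho'$ is the image of $dt$ under $t\mapsto r_t$. Testing with $g^2/w$, for $g\in C_c^1(0,\infty)$, gives
\[
\int_0^\infty\Big(g'^2+\frac{g^2}{r^2}\Big)r\,dr-\int_0^M\frac{g(r_t)^2}{\kappa(r_t)}dt=\int_0^\infty w^2\big((g/w)'\big)^2r\,dr .
\]
By density, this holds with $\ge$ whenever the first integral is finite. Apply it to the Fourier modes $\varphi_m(r)$, $m\ne0$, whose Dirichlet energy has $m^2/r^2$ in place of $1/r^2$. Equality forces $\varphi_0$ to be constant, $\varphi_m=0$ for $|m|\ge2$, and $\varphi_{\pm1}$ to be multiples of $w$.
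\end{proof}

\subsection{Coercivity}

\begin{proposition}\label{coer}
Let $\e=\e_n\to0$, and let $\omega_n$ be $L$-concentrated rotating vortices. Let $w_n\in\cR_{\e_n}$ be supported in $\overline{B_{L_1\e_n}(X_n)}$, with $|X_n|\to r_*$ and $\mathcal D(w_n)\to0$. Then there are $c>0$, $h_n\to0$ and $\theta_n$ such that, for large $n$,
\[
\cE_\e(\omega_n)-\cE_\e(w_n)\ge c\big(\|w_n-\mathcal T_{h_n,\theta_n}\omega_n\|_1^2+\lne h_n^2\big).
\]
\end{proposition}

\begin{proof}
We use the notation of Section 4. Choose $h_n,\theta_n$ so that $w_n$ and $\mathcal T_{h_n,\theta_n}\omega_n$ have the same barycenter in the $(s,\theta)$ plane. Then $h_n\to0$ by Proposition \ref{limit}. After enlarging $\ell$, we have $w_n=\mathcal T_{0,\theta_n}\xi_n^{h_n}$ with $\xi_n\in\cC_\ell$, and $f_n=\xi_n-\zeta_n$ satisfies
\begin{equation}\label{center}
\int f_n=0,\qquad\int yf_n=0 .
\end{equation}

\emph{Step 1: $\xi_n\to\rho$ in $L^1$.} We have $F(h_n,\xi_n)\ge F(h_n,\rho)-o(1)$. By Lemma \ref{chart}, $H(\xi_n)\ge H(\rho)-o(1)$. So every weak limit $\xi$ satisfies $H(\xi)\ge H(\rho)$.

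Let $\xi^*$ be the symmetric decreasing rearrangement of $\xi$. It has mass $d$, and $\int_{B_r}\xi^*\le\int_{B_r}\rho$ for all $r$. Hence
\[
H(\rho)-H(\xi^*)=\frac1{4\pi}\int_0^\infty\Big[\Big(\int_{B_r}\rho\Big)^2-\Big(\int_{B_r}\xi^*\Big)^2\Big]\frac{dr}r\ge0 .
\]
Riesz's inequality gives $H(\xi)\le H(\xi^*)$, with equality only for translates of $\xi^*$ \cite[Theorem 3.9]{LL}. It applies because, on bounded sets, $\Gamma$ differs by a constant from a positive, strictly decreasing kernel. Thus $\xi$ is a translate of $\rho$, and $\xi=\rho$ by \eqref{center}. Since $\|\xi_n\|_2=\|\rho\|_2$, the convergence is strong.

\emph{Step 2: the shape.} Lemma \ref{layer} applies, by Proposition \ref{limit} and Lemma \ref{grad}, and $D_n\to0$ by Step 1. If $D_n=0$ then $f_n=0$, so assume $D_n>0$. By \eqref{quad},
\[
F(0,\zeta_n)-F(0,\xi_n)=a_PD_n\Big(1-\frac{e_n}2\Big),\qquad e_n=D_n^{-1/2}\int f_n\varphi_n,
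\]
where $\varphi_n=a_P^{-1}D_n^{-1/2}\big(\cG(\xi_n^0-\zeta_n^0)\big)\circ\Phi_0$. By \eqref{B}, $\int_{B_N}B\nabla\varphi_n\cdot\nabla\varphi_n\le e_n$ for each fixed $N$ and large $n$. Lemma \ref{layer}(1) gives $e_n\le C\sqrt{e_n}$, so $e_n$ is bounded.

Suppose that $e_n\to e\ge2$ along a subsequence. After subtracting constants, we may assume $\varphi_n\rightharpoonup\varphi$ in $H^1_{loc}(\R^2)$, with $\int|\nabla\varphi|^2\le e$. Lemmas \ref{layer}(2) and \ref{hardy} give
\[
e^2\le2Q(\varphi)\le2\int|\nabla\varphi|^2\le2e .
\]
Hence $e=Q(\varphi)=\int|\nabla\varphi|^2=2$, and $\varphi=c+\kappa\,b\cdot y$ with $b\ne0$.

By \eqref{center}, $e_n$ does not change when $\varphi_n$ is replaced by $\varphi_n-\tau\,b\cdot y$. So Lemma \ref{layer}(2) also gives
\[
2\le Q(\varphi-\tau\,b\cdot y)=\pi|b|^2\int_0^M\frac{(\kappa(r_t)-\tau)^2r_t^2}{\kappa(r_t)}\,dt .
\]
The right side equals $2$ at $\tau=0$ and is smaller for small $\tau>0$, a contradiction. Thus $\limsup e_n<2$, and Lemma \ref{layer}(1) yields
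\[
F(0,\zeta_n)-F(0,\xi_n)\ge c\|f_n\|_1^2 .
\]

\emph{Step 3: the radius.} Since $\partial_hF(0,\zeta_n)=0$, Lemma \ref{chart} gives $|\partial_hF(0,\xi_n)|\le C\|f_n\|_1$. It also gives $\partial_h^2F\le-c\lne$. Therefore
\[
F(0,\zeta_n)-F(h_n,\xi_n)\ge c\|f_n\|_1^2-C|h_n|\|f_n\|_1+c\lne h_n^2 .
\]
Since $\lne\to\infty$, the middle term is absorbed by the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence and (1) follow from Lemmas \ref{exist} and \ref{local}, after enlarging $L_1$. Suppose that, along some $\e_n\to0$, there are $L$-concentrated rotating vortices $\omega_n$ and maximizers $w_n$ that are not rotations of $\omega_n$. The left side in Proposition \ref{coer} is then nonpositive. So $h_n=0$ and $w_n=\mathcal T_{0,\theta_n}\omega_n$ for large $n$, a contradiction. This proves (2), and with (1) it proves uniqueness.

Part (3) follows from Proposition \ref{limit}, because $\Phi_0(y)=P+\e(a_P^{-1/2}y_1,a_P^{1/2}y_2)+O(\e^2)$ in $C^1_{loc}$.
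\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If \eqref{main1} fails, there are $\e_n\to0$ and $w_n\in\cR_{\e_n}$ with $\mathcal D(w_n)<\dist_{\e_n}(w_n)^2/n$. Since $\dist_\e\le2d$ on $\cR_\e$, we have $\mathcal D(w_n)\to0$. Let $w_n'$ be given by Lemma \ref{local}. Proposition \ref{coer} gives $\dist_{\e_n}(w_n')^2\le C\mathcal D(w_n')\le C\mathcal D(w_n)$. Hence
\[
\dist_{\e_n}(w_n)\le\dist_{\e_n}(w_n')+2\mathcal D(w_n)\le C\sqrt{\mathcal D(w_n)},
\]
a contradiction.

By Lemma \ref{grad}, the level sets of the rescaled maximizer are bounded by polar graphs with $|r'(\theta)|\le Cr(\theta)$. Their perimeters are therefore uniformly bounded, and so is the total variation of the rescaled maximizer. Since $\mathcal T_{h,0}$ is the translation by $h/(\e\beta)$ in $y_1$,
\begin{equation}\label{BV}
\|\mathcal T_{h,0}\omega_\e-\omega_\e\|_1\le C|h|/\e .
\end{equation}
Thus \eqref{main1} implies \eqref{main2}.

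For optimality, take $w=\mathcal T_{h,0}\omega_\e$ with $|h|\le\e$. Lemma \ref{chart} and $\partial_hF=0$ at $h=0$ give $\mathcal D(w)\le C\lne h^2$. For every $\theta$,
\[
d|h|=\Big|\int(s-s_P)(w-\mathcal T_{0,\theta}\omega_\e)\Big|\le C\e\|w-\mathcal T_{0,\theta}\omega_\e\|_1 .
\]
So \eqref{main2} is reversed, up to a constant, along this family. By \eqref{BV}, the family tends to $\omega_\e$ as $h\to0$.
\end{proof}

\section{Orbital stability and long-time dynamics}

\begin{proof}[Proof of Theorem \ref{T3}]
Following \cite{B2}, let $w(t)$ be the transport of $\omega_\e$ by the flow of $\omega(t)$. Then $w(t)\in\cR_\e$ and $\|\omega(t)-w(t)\|_q=\delta_q$ for $q=1,p$. For $v\in\cR_\e$, \eqref{pot} gives $\|\Psi_v\|_\infty\le C\lne$. Also $\cG$ maps $L^p$ into $L^\infty$. So by \eqref{quad},
\[
|\cE_\e(v+f)-\cE_\e(v)|\le C\lne\|f\|_1+C_p\|f\|_p^2 .
\]
Apply this at times $0$ and $t$, and use the conservation of $\cE_\e(\omega(t))$. We get
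\[
\mathcal D(w(t))\le C_p(\lne\delta_1+\delta_p^2).
\]
The first estimate follows from \eqref{main1} and $\dist_\e(\omega(t))\le\dist_\e(w(t))+\delta_1$. The second follows from \eqref{main2} and the bound $\|u\|_p^p\le(M\e^{-2})^{p-1}\|u\|_1$ for differences $u$ of elements of $\cR_\e$.

For $L^p$ solutions with $p\ge2$, the existence of $w(t)$, the preservation of distribution functions under transport, and the conservation of $\cE$ and $\cI$ are stated in \cite[Section 6]{CW}, following \cite{Ben,B2}. Nothing else was used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The bound \eqref{high} is conserved, so Lemma \ref{conc} provides a point $X=X(t)$ at every time. By concavity, $|x-X|\le C\lne^{-1}\ln(1+|x-X|/\e)$ in $\Omega$. Hence
\begin{equation}\label{W1}
\int|x-X|\,\omega\le\frac C{\lne},\qquad\iint\Big|\ln\frac{|x-y|}\e\Big|\,\omega(x)\omega(y)\le C .
\end{equation}
Conservation of $\cI$ then gives $|X|=r_*+O(1/\lne)$.

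Let $\phi\in C_c^\infty(\Omega)$ and $V=\nabla^\perp\phi$. By \eqref{vort} and the symmetry of $G$,
\[
\frac d{dt}\int\phi\,\omega=-\frac12\iint\big(V(x)\cdot\nabla_x+V(y)\cdot\nabla_y\big)G(x,y)\,\omega(x)\omega(y).
\]
The operator in brackets sends $\ln|T(x)-T(y)|$ to a bounded function, because $(DT)V$ is Lipschitz. By Proposition \ref{green}, and by interior gradient estimates away from the diagonal, it sends $G$ to $(V\cdot\nabla a)(x)\,\Gamma(x-y)+O(1)$. With \eqref{W1} we obtain
\[
\frac d{dt}\int\phi\,\omega=\frac{d^2\lne}{4\pi}(\nabla^\perp a\cdot\nabla\phi)(X)+O(1).
\]
Take $\phi_i=x_i$ near the circle $|x|=r_*$, and put $b_i=d^{-1}\int\phi_i\omega$. Then $b=X+O(1/\lne)$. Since $\nabla^\perp a=x^\perp/(k\sqrt{k^2+|x|^2})$, we find
\[
b'=\alpha\lne\,b^\perp+O(1).
\]
Let $\theta(t)$ be the clockwise angle swept by $b$ since time $0$. Then $\theta'=\alpha\lne+O(1)$ and $X(t)=\bar R_{\theta(t)}x_0+O(1/\lne)$. The theorem follows from \eqref{W1}.
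\end{proof}

\section{Non-uniqueness for thick patches}

In this section $k=1$, $R=R^*$, $\varrho=1/6$ and $M=1/(\pi\varrho^2)$. Let $\zeta_X=M\mathbf 1_{B_\varrho((X,0))}$, which has mass $1$. We maximize $\cE-\lambda\cI$ over the rearrangements of $\zeta_0$, now with $\lambda>0$ as a free parameter. We shall see that the centered disc $\zeta_0$ ceases to be a global maximizer while it is still nondegenerate. The facts about Bessel functions used below are in \cite{W}.

\subsection{Energy of a displaced disc}
Separation of variables gives $G=\frac1{2\pi}\sum_{m\in\mathbb Z}g^R_{|m|}(r,r')e^{im(\theta-\theta')}$. Here $g^R_m$ is the Green's function of $-(\frac r{1+r^2}u')'+\frac{m^2}ru$. With $r_<=\min\{r,r'\}$ and $r_>=\max\{r,r'\}$, and for $m\ge1$,
\begin{gather*}
g_0^R=c_R-\ln r_>+\tfrac12r_<^2-\tfrac12(r^2+r'^2),\qquad
g_m^R=g_m+rr'I_m'(mr)I_m'(mr')\frac{K_m'(mR)}{I_m'(mR)},\\
g_m=-rr'I_m'(mr_<)K_m'(mr_>)=I_mK_m+\tfrac{rr'}2\big(I_{m-1}K_{m-1}+I_{m+1}K_{m+1}\big).
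\end{gather*}
In the last expression, each $I_j$ is evaluated at $mr_<$ and each $K_j$ at $mr_>$. As $R\to\infty$, the quadratic form of $g_m^R$ increases to that of $g_m$. Put
\[
\lambda_1=M\Big(g_1(\varrho,\varrho)-\frac{1+\varrho^2}2\Big),\qquad e(X)=\lim_{R\to\infty}\big(\cE(\zeta_X)-\cE(\zeta_0)\big).
\]

\begin{lemma}\label{bessel}
We have $\lambda_1>0$, and $e(X)=\frac{\lambda_1}2X^2+\frac{c_4}{4\pi}X^4+O(X^6)$ with $c_4>0$.
\end{lemma}

\begin{proof}
We use the Hankel representation
\begin{equation}\label{hankel}
I_j(mr_<)K_j(mr_>)=\int_0^\infty J_j(qr)J_j(qr')\frac{q\,dq}{q^2+m^2}.
\end{equation}
Its counterparts for $m=0$ are
\[
\tfrac12r_<^2=rr'\int_0^\infty J_1(qr)J_1(qr')\frac{dq}q,\qquad-\ln r_>=\int_0^\infty\big(J_0(qr)J_0(qr')-J_0(q)\big)\frac{dq}q .
\]
Let $\chi(q)=2J_1(q\varrho)/(q\varrho)$ be the Fourier transform of $\zeta_0$. Then $\chi'=-2J_2(q\varrho)/q$, and
\[
\int\zeta_Xe^{-im\theta}J_m(qr)\,dx=\chi J_m(qX),\qquad\int\zeta_Xe^{-im\theta}rJ_{m+1}(qr)\,dx=X\chi J_{m+1}(qX)-\chi'J_m(qX).
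\]
The second formula follows from the first by applying $m/q-\partial_q$. By monotone convergence in $R$, and with all $J$'s evaluated at $qX$,
\[
4\pi e(X)=-X^2+\int_0^\infty\Big\{\sum_{m\in\mathbb Z}\frac{q\big[\chi^2J_m^2+(X\chi J_{m+1}-\chi'J_m)^2\big]}{q^2+m^2}-\frac{\chi^2+\chi'^2}q\Big\}dq .
\]
Insert $q/(q^2+m^2)=\int_0^\infty e^{-q\tau}\cos m\tau\,d\tau$, and put $v=2X\sin(\tau/2)$. By Neumann's addition theorem, the sum over $m$ equals
\[
\int_0^\infty e^{-q\tau}\Big\{J_0(qv)\big[\chi^2(1+X^2\cos\tau)+\chi'^2\big]-\chi\chi'\,vJ_1(qv)\Big\}d\tau .
\]

Now expand in $X$. Since $|v|\le X\min\{\tau,2\}$, the remainder after order four is at most $CX^6(\chi^2+\chi'^2)\min\{1,1/q\}$, which is integrable in $q$. Let $W=(q^2+1)(q^2+4)$. The Laplace transforms of $1-\cos\tau$ and $(1-\cos\tau)^2$ are $1/(q(q^2+1))$ and $6/(qW)$. We obtain $4\pi e(X)=c_2X^2+c_4X^4+O(X^6)$, where
\begin{align*}
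c_2&=\frac{N_1}2-1-\int_0^\infty\frac{\chi\chi'+\frac12q\chi'^2}{q^2+1}dq,\\
c_4&=\frac38N_1-\frac12N_2+\int_0^\infty\frac{\frac32q^2\chi\chi'+\frac38q^3\chi'^2}{W}dq,\\
N_m&=\int_0^\infty\frac{q\chi^2}{q^2+m^2}dq=\frac{4}{m^2\varrho^2}\Big(\frac12-I_1(m\varrho)K_1(m\varrho)\Big).
\end{align*}
The last equality uses \eqref{hankel} and $\int_0^\infty J_j^2\,dt/t=1/(2j)$.

Next we check that $c_2=2\pi\lambda_1$. By \eqref{hankel},
\[
2\pi\lambda_1=-\frac{N_1}2-1+\int_0^\infty(J_0^2+J_2^2)(q\varrho)\frac{q\,dq}{q^2+1}.
\]
We have $(J_0^2+J_2^2)(q\varrho)=\chi^2+q(\chi\chi'+\frac12q\chi'^2)$ and $\int_0^\infty(\chi\chi'+\frac12q\chi'^2)dq=-\frac12+\frac12=0$. Substituting gives the claim.

It remains to determine the signs. The power series give
\[
I_1(\tfrac16)=0.083623\ldots,\quad K_1(\tfrac16)=5.79844\ldots,\quad I_1(\tfrac13)=0.168992\ldots,\quad K_1(\tfrac13)=2.70850\ldots
\]
Hence $N_1>2.17$ and $N_2<1.53$. We also use $|\chi|\le1$, $|J_2(t)|\le t^2/8$ and $J_1^2+J_2^2\le1/2$. Integration by parts gives
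\[
-\int_0^\infty\frac{\chi\chi'}{q^2+1}dq=\frac12-\int_0^\infty\frac{q\chi^2}{(q^2+1)^2}dq\ge0 .
\]
Splitting at $t=2$, we find
\[
\frac12\int_0^\infty\frac{q\chi'^2}{q^2+1}dq\le2\varrho^2\int_0^\infty\frac{J_2(t)^2}{t^3}dt\le2\varrho^2\Big(\frac1{32}+\frac1{16}\Big)<0.01 .
\]
So $c_2>0.07$. Finally, $|\chi\chi'|\le\min\{q\varrho^2/4,\ 1/(q^2\varrho)\}$ and $W\ge q^2(q^2+5)$. Splitting at $q=12$,
\[
\frac32\int_0^\infty\frac{q^2|\chi\chi'|}Wdq\le\frac{\ln(149/5)}{192}+\frac1{576}<0.02 .
\]
Therefore $c_4>\frac38(2.17)-\frac12(1.53)-0.02>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We have $\cI(\zeta_X)-\cI(\zeta_0)=X^2/2$. By Lemma \ref{bessel}, there are $X>0$ and $\lambda'>\lambda_1$ such that, for all large $R$, $\zeta_X$ has a strictly larger value of $\cE-\lambda'\cI$ than $\zeta_0$. Fix such an $R$.

We apply Lemma \ref{layer} with $y=x$, $\ell=R$, $\rho=\zeta_0$ and
\[
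U_\lambda=\tfrac\lambda2|x|^2+\cG\zeta_0(0)-\cG\zeta_0,\qquad\kappa_\lambda(r)=\lambda+\frac{1+r^2}{2\pi r^2}\int_{B_r}\zeta_0 .
\]
For a rearrangement $\xi$ of $\zeta_0$ and $f=\xi-\zeta_0$, \eqref{quad} reads
\begin{equation}\label{disc}
(\cE-\lambda\cI)(\xi)-(\cE-\lambda\cI)(\zeta_0)=-\int fU_\lambda+\frac12\int f\cG f .
\end{equation}
Here $\int fU_\lambda\ge\lambda\cI(f)\ge0$. Lemma \ref{layer}(1), applied with $U=|x|^2/2$, gives $\int f\cG f\le C\cI(f)$. So $\zeta_0$ is a maximizer for large $\lambda$. Since $\cI(f)\ge0$, the values of $\lambda$ for which $\zeta_0$ is a maximizer form a half-line $[\lambda_c,\infty)$, and $\lambda_c>\lambda'>\lambda_1>0$.

Let $\xi_n$ be maximizers for parameters increasing strictly to $\lambda_c$, and let $U_n$ be the corresponding functions $U_\lambda$. Then $\xi_n\ne\zeta_0$. A weak limit $\xi$ of $\xi_n$ is a maximizer for $\lambda_c$, and it is a rearrangement of $\zeta_0$ by Lemma \ref{exist}. We claim that $\xi\ne\zeta_0$.

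Otherwise, with $f_n=\xi_n-\zeta_0$, we have $0<D_n=\int f_nU_n\to0$. Put $\varphi_n=D_n^{-1/2}\cG f_n$. By \eqref{disc},
\[
e_n:=D_n^{-1/2}\int f_n\varphi_n=\int K_H\nabla\varphi_n\cdot\nabla\varphi_n\ge2 .
\]
By Lemma \ref{layer}(1), $e_n$ is bounded. So we may assume $e_n\to e\ge2$ and $\varphi_n\rightharpoonup\varphi$ in $H_0^1(\Omega)$. Each Fourier mode $\varphi_m$ with $m\neq0$ satisfies
\[
|\varphi_m(\varrho)|^2\le g_1^R(\varrho,\varrho)\int_0^R\Big(\frac{r|\varphi_m'|^2}{1+r^2}+\frac{m^2|\varphi_m|^2}r\Big)dr .
\]
Since $g_1^R(\varrho,\varrho)\le g_1(\varrho,\varrho)$, it follows that $Q(\varphi)\le\vartheta e$, where
\[
\vartheta=\frac{Mg_1(\varrho,\varrho)}{\kappa_{\lambda_c}(\varrho)}=\frac{\lambda_1+M(1+\varrho^2)/2}{\lambda_c+M(1+\varrho^2)/2}<1 .
\]
Lemma \ref{layer}(2) gives $e^2\le2\vartheta e$. Thus $e<2$, a contradiction.

So $\zeta_0$ and $\xi$ are distinct maximizers for $\lambda_c$. As $\zeta_0$ is radial, they are not rotations of each other. Given $r_*$, choose
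\[
\e=\exp\big(-4\pi\lambda_c\sqrt{1+r_*^2}\big)<1,\qquad d=\pi\varrho^2\e^{-2}.
\]
Then $d\e^2<|\Omega|$, $dM=\e^{-2}$ and $\alpha\lne=d\lambda_c$. Hence $\cE_\e(d\zeta)=d^2(\cE-\lambda_c\cI)(\zeta)$ for every $\zeta$, and both $d\zeta_0$ and $d\xi$ maximize $\cE_\e$ over $\mathcal M_\e$. \qed

\end{document}
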